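# Creation of Matter from an Empty Universe in $f(R,T)$ Gravity: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine which fluids can be created from an empty state in scalar–tensor $f(R,T)$ gravity, interpreted through the thermodynamics of open systems. We consider theories whose effective fluid has positive energy and stable, causal sound waves. We first find necessary and sufficient conditions for the second law to hold in every expanding flat Friedmann universe. We then prove that a perfect fluid can grow from zero density and zero entropy in some such theory if and only if its squared sound speed is at least $1/3$ at every density. Necessity holds without any symmetry of the space-time. For every fluid satisfying the criterion, we construct a theory with $f_{RR}>0$ in which an open set of Friedmann solutions starts empty, produces entropy at all times, and approaches de Sitter expansion. For radiation, we also construct inhomogeneous empty starts with bounded curvature and an arbitrary analytic initial three-metric.

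**Keywords:** irreversible thermodynamics; particle creation; modified gravity

## 1. Introduction

The thermodynamic description of cosmological matter creation goes back to Prigogine and collaborators [1], and it was put in covariant form by Calvão, Lima, and Waga [2]. In that description the creation rate is an input. Harko [3] observed that in $f(R,T)$ gravity [4] the field equations fix it. Pinto, Harko, and Lobo [5,6] then used the scalar–tensor representation [7] to obtain, in a flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe,

$$
\Gamma=-\frac{1}{8\pi+\psi}\left(\dot\psi+\frac{\psi}{2}\,\frac{\dot\rho-\dot p}{\rho+p}\right),\qquad \psi=f_T, \tag{1}
$$

together with the creation pressure, the entropy, and the temperature. They concluded in [6] that such theories open the possibility of universes that begin empty and accumulate matter and entropy. Models of this theory have since been compared with observations [8], and the wider program is reviewed in [9].

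Two questions remain. First, the sign of (1) is set by the dynamics, so the second law may fail, as Azevedo and Avelino showed for a related coupling [10]. Which functions $f$ respect it? Second, a positive creation rate does not imply that the density can grow from zero. Is there a stable theory in which it does? To our knowledge, neither question has been answered.

In this work, we answer both for the field equations of [3–6]. We call a theory *admissible* if its effective fluid has positive energy, stable and causal sound, and no inertia at zero density. We call it *irreversible* if $\Gamma\ge0$ in all its expanding flat FLRW solutions. Our main result is the following.

> *A perfect fluid with sound speed $0\le c\le1$ can start from zero density along a non-contracting flow line, in some solution of some admissible irreversible theory, if and only if $c^2\ge1/3$ at every density.*

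The effective-fluid viewpoint that we use is familiar from separable models [11,12]. The new tool is a state function that is monotonic along every non-contracting flow line, even when $f$ is not separable.

Section 2 fixes the thermodynamic setting, and Section 3 derives the monotonic function. In Section 4, we characterize the irreversible theories and prove necessity. Section 5 proves sufficiency, and Section 6 treats inhomogeneous universes. We discuss the scope of the results in Section 7.

## 2. Thermodynamics of Matter Creation along a Flow Line

Consider a perfect fluid in an arbitrary space-time of signature $(-,+,+,+)$, with four-velocity $u^\mu$, number density $n$, and entropy per particle $\sigma>0$. A dot denotes $u^\mu\nabla_\mu=d/d\tau$, and $\theta=\nabla_\mu u^\mu$. As in [1,6], creation is adiabatic:

$$
\dot n+n\theta=n\Gamma,\qquad \dot\sigma=0 . \tag{2}
$$

A comoving volume $\mathcal V$ obeys $\dot{\mathcal V}=\theta\mathcal V$, so its entropy $\mathcal S=\sigma n\mathcal V$ obeys $\dot{\mathcal S}=\Gamma\mathcal S$. The second law is therefore $\Gamma\ge0$.

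Each flow line stays on one adiabat, and by a *fluid* we mean such an adiabat. It is a smooth function $\rho(n)$ on $n>0$, with $\rho\to0$ as $n\to0$, such that

$$
h\equiv\rho+p=n\rho'(n)>0,\qquad 0\le c^2\equiv\frac{dp}{d\rho}\le1 .
$$

Let $D=n\,\partial/\partial n$, $T=3p-\rho$, and $\omega=n/\sqrt h$. Then

$$
Dh=(1+c^2)h,\qquad DT=(3c^2-1)h,\qquad D\omega=\tfrac12(1-c^2)\,\omega . \tag{3}
$$

Thus $h/n$ and $\omega$ are non-decreasing, while $\omega/\sqrt n$ is non-increasing. It follows that $h$, $p$, and $n\omega$ vanish as $n\to0$, and that

$$
\tfrac23\,n\omega\le\int_0^n\omega\,dn'\le n\omega . \tag{4}
$$

Also $T\le h$, because $D(h-T)=2(1-c^2)h\ge0$.

We say that a flow line, defined for $\tau_*<\tau\le\tau_1$ with $\tau_*\ge-\infty$, has an *empty start* if $\theta\ge0$ on it and $n\to0$ as $\tau\to\tau_*$. Then $\rho$, $p$, and $\mathcal S$ also tend to zero. The condition $\theta\ge0$ excludes the mere compression of dilute matter. A big bang at which $\mathcal S\to0$ but $n\to\infty$ is not an empty start.

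## 3. $f(R,T)$ Gravity

### 3.1. Scalar–Tensor Representation

Set $\kappa=8\pi$. With the matter Lagrangian $p$ and the tensor $\Theta_{\mu\nu}=-2T_{\mu\nu}+pg_{\mu\nu}$ used in [5,6], the field equations are

$$
f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_R=\kappa T_{\mu\nu}+f_T\,h\,u_\mu u_\nu .
$$

The scalar–tensor variables are $\varphi=f_R$ and $\psi=f_T$, with potential $V=\varphi R+\psi T-f$. We use $(\varphi,T)$ as independent variables and define $U=V-\psi T=\varphi R-f$. Since $dU=R\,d\varphi-\psi\,dT$, the equations become

$$
\varphi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\varphi=Wu_\mu u_\nu+Pg_{\mu\nu},\qquad R=U_\varphi,\qquad\psi=-U_T . \tag{5}
$$

The effective enthalpy, pressure, and energy density are

$$
W=\chi h,\qquad P=\kappa p-\tfrac12U,\qquad E=W-P,\qquad\text{with }\chi=\kappa+\psi .
$$

From now on, a *theory* is a function $U$ that is smooth near all states $(\varphi,T(n))$, where $n>0$ and $\varphi$ ranges over an open interval $I\subset(0,\infty)$. This covers $f$ whenever $f_R=\varphi$ can be solved for $R$, and $V$ whenever $V_\psi=T$ can be solved for $\psi$. No smoothness is assumed at $n=0$ or at the ends of $I$. The derivative $D$ is taken at fixed $\varphi$.

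The trace of (5) gives

$$
\Box\varphi=-F,\qquad F\equiv\tfrac13\left(W-4P-\varphi U_\varphi\right). \tag{6}
$$

The divergence of the left side of (5) is $-\frac12R\nabla_\nu\varphi$. Hence

$$
\nabla^\mu(Wu_\mu u_\nu)+\kappa\nabla_\nu p+\tfrac12\psi\nabla_\nu T=0 . \tag{7}
$$

### 3.2. Admissible Theories

From (3), we have $DE=h\Delta$ and $DP=h\Pi$, where

$$
\Delta=\kappa+\tfrac12(3-c^2)\psi+D\psi,\qquad \Pi=\kappa c^2+\tfrac12(3c^2-1)\psi . \tag{8}
$$

The second-order equations for the metric and $\varphi$ contain no derivatives of the fluid variables, and (7) contains only first derivatives of the metric and $\varphi$. The sound cone can therefore be read off from (7). In the local rest frame, its principal part for adiabatic perturbations is

$$
h\Delta\,\partial_t\ln n+W\partial_iu^i\simeq0,\qquad W\partial_tu_i+h\Pi\,\partial_i\ln n\simeq0 .
$$

Sound thus propagates with squared speed $\Pi/\Delta$. If this is negative, perturbations grow at a rate proportional to their wave number.

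We call the theory *admissible* for the fluid if the following hold:

- **(A1)** $W>0$ and $E>0$ in every state.
- **(A2)** $\Delta\ne0$ and $0\le\Pi/\Delta\le1$ in every state.
- **(A3)** $W\to0$ as $n\to0$ at each fixed $\varphi$.

The state space is connected, so $\Delta$ has one sign. If it were negative, then $DW=h\Delta(1+\Pi/\Delta)<0$, and the positive function $W$ could not satisfy (A3). Every admissible theory therefore has

$$
\chi>0,\qquad\Delta>0,\qquad\Pi\ge0 . \tag{9}
$$

### 3.3. The Creation Rate and a Monotonic State Function

Contracting (7) with $u^\nu$ and using (3), we find

$$
\dot\psi+\left[\kappa+\tfrac12(3-c^2)\psi\right]\frac{\dot n}{n}+\chi\theta=0 . \tag{10}
$$

We now introduce two functions of the state $(\varphi,n)$,

$$
K=\psi\omega,\qquad Q=nK+\kappa\int_0^n\omega\,dn' . \tag{11}
$$

By (3), their derivatives along the flow are

$$
\frac{\dot K}{\omega}=\dot\psi+\tfrac12(1-c^2)\psi\,\frac{\dot n}{n},\qquad
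\frac{\dot Q}{n\omega}=\dot\psi+\left[\kappa+\tfrac12(3-c^2)\psi\right]\frac{\dot n}{n}.
$$

Combining these with (2) and (10) gives two identities, valid in every space-time:

$$
\Gamma=-\frac{\dot K}{\chi\omega},\qquad\qquad \dot Q=-n\omega\chi\,\theta . \tag{12}
$$

The first is a rewriting of (1). The second contains no term in $\dot\varphi$, so it controls $Q$ whatever the scalar field does.

In an admissible theory $Q$ is positive. Indeed, $DQ=n\omega\Delta>0$, while $\psi>-\kappa$ gives $Q>-\kappa n\omega$, and this lower bound tends to zero with $n$. We conclude that *in an admissible theory, $Q$ is positive, strictly increasing in $n$, and non-increasing along every flow line with $\theta\ge0$.*

If $f=f_1(R)+f_2(T)$, then $Q$ depends on $n$ alone, so the density can never grow during expansion. An empty start needs a mixed dependence on $R$ and $T$.

## 4. Cosmological Equations and the Second Law

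### 4.1. Irreversible Theories

Equations (5) are invariant under $u^\mu\to-u^\mu$, which reverses the sign of $\Gamma$. The second law can thus hold in all solutions only if $\Gamma\equiv0$. We impose it in the setting of [6], and call a theory *irreversible* for the fluid if $\Gamma\ge0$ in every flat FLRW solution with $H=\dot a/a>0$.

These solutions are governed by

$$
3\varphi H^2+3H\dot\varphi=E,\qquad \dot H=\tfrac16U_\varphi-2H^2,\qquad \Delta\,\frac{\dot n}{n}=-\psi_\varphi\dot\varphi-3H\chi . \tag{13}
$$

The three equations are the time–time component of (5), the relation $R=U_\varphi$, and (10). The spatial components of (5) follow from the Bianchi identity, since $H\neq0$. In an admissible theory, (13) is a regular first-order system. Hence every triple $(\varphi,n,H)$ with $H>0$ occurs in a solution.

Substitute $\dot K=K_\varphi\dot\varphi+(\Gamma-\theta)DK$ into (12), and use $\chi\omega+DK=\omega\Delta$. This gives $\omega\Delta\Gamma=\theta DK-K_\varphi\dot\varphi$. Eliminating $\dot\varphi$ with (13), we obtain

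$$
\omega\Delta\,\Gamma=\left(3DK+\varphi K_\varphi\right)H-\frac{EK_\varphi}{3H}. \tag{14}
$$

At a fixed state, $H$ is an arbitrary positive number and $E>0$. The limits $H\to0$ and $H\to\infty$ show that both terms must be non-negative. Therefore, *an admissible theory is irreversible if and only if, in every state,*

$$
K_\varphi\le0\qquad\text{and}\qquad 3DK+\varphi K_\varphi\ge0 . \tag{15}
$$

In particular, $DK\ge0$.

### 4.2. The Obstruction to an Empty Start

Consider an empty start in any solution of an admissible theory, with no symmetry assumed. By Section 3.3, $Q(\tau)\ge Q_1\equiv Q(\tau_1)>0$. The integral in (11) vanishes as $n\to0$. Wherever $n$ is small enough on the flow line, we thus have

$$
K\ge\frac{Q_1}{2n}. \tag{16}
$$

Since $\omega$ is bounded near $n=0$, it follows that $\psi\to+\infty$. The inequality $\Pi\ge0$ reads $c^2\ge\psi/(2\kappa+3\psi)$, and $n$ takes all small values on the flow line. Hence $\liminf_{n\to0}c^2\ge1/3$. This already excludes every fluid that is nonrelativistic at low density, without using the second law.

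Now let the theory also be irreversible, and suppose that $c_1^2\equiv c^2(n_1)<1/3$ at some density $n_1$. For all $\varphi\in I$, the inequality $\Pi\ge0$ gives $\psi(\varphi,n_1)\le2\kappa c_1^2/(1-3c_1^2)$. Since $DK\ge0$,

$$
K(\varphi,n)\le\frac{2\kappa c_1^2\,\omega(n_1)}{1-3c_1^2}\qquad\text{for all }\varphi\in I,\ n\le n_1 .
$$

This contradicts (16). We have proved that *an empty start in an admissible irreversible theory requires $c^2\ge1/3$ at every density*, including densities that the solution never reaches.

The same inequalities locate the initial state. Fix $\varphi_1\in I$. If $\varphi\ge\varphi_1$ and $n\le1$, then $K\le K(\varphi_1,1)$, so (16) forces $\varphi<\varphi_1$ near the start. By (15), $K$ is non-decreasing along the curves $n\propto\varphi^3$, so that

$$
K(\varphi,n)\le K\!\left(\varphi_1,\,n\varphi_1^3/\varphi^3\right).
$$

The left side diverges, and hence $n/\varphi^3\to\infty$. Thus *every such empty start has $\varphi=o(n^{1/3})$*. In particular, it cannot emerge from a Minkowski or de Sitter vacuum with $\varphi>0$.

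For $p=w\rho$ with $0\le w<1/3$, the obstruction is quantitative. Here $\omega\propto n^{(1-w)/2}$, so $K>-\kappa\omega$ and $DK\ge0$ imply $K\ge0$. Hence $0\le\psi\le2\kappa w/(1-3w)$. Since $Q=n\omega\,[\psi+2\kappa/(3-w)]$, every non-contracting flow line obeys

$$
\frac{n(\tau')}{n(\tau)}\le\left(\frac{1-w^2}{1-3w}\right)^{2/(3-w)},\qquad\tau'\ge\tau . \tag{17}
$$

The bound diverges at the threshold. For dust we obtain $\psi\equiv0$, and no particles are created at all.

## 5. Universes That Start Empty

We now take any fluid with $1/3\le c^2\le1$ and prove the converse. The letter $C$ denotes positive constants.

### 5.1. The Theory

By (3), $T(n)$ is non-negative and non-decreasing. Define a constant $T_0$ as follows:

- If $T>0$ for all $n$, let $T_0=0$.
- If $T$ vanishes exactly on $(0,n_0]$, let $T_0=h(n_0)$.
- If $T\equiv0$, let $T_0$ be any positive number.

Then $s\equiv T+T_0$ is positive, and $s\le2h$ wherever $c^2>1/3$. With positive constants $\lambda,\epsilon,\Lambda,A$, we choose

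$$
\psi=\lambda\left(\frac{s}{\varphi}+\epsilon s^4\right)^{1/3},\qquad U=U_0(\varphi)-Y,\qquad Y=\int_0^T\psi\,dT', \tag{18}
$$

$$
U_0=2\Lambda\varphi^2+A\varphi^2\left(\varphi^{25/9}+\varphi^{-25/9}-2\right),\qquad I=(0,\infty). \tag{19}
$$

Writing $\nu=(1+\epsilon\varphi s^3)^{-1}\in(0,1)$, we have

$$
\varphi\psi_\varphi=-\tfrac13\nu\psi,\qquad s\psi_T=\tfrac13(4-3\nu)\psi,\qquad \varphi^2\psi_{\varphi\varphi}=\tfrac23\nu\left(1-\tfrac13\nu\right)\psi . \tag{20}
$$

We first check admissibility. Since $\psi$ increases with $T$, we have $0\le Y\le\psi T\le\psi h$. Thus $W>0$ and

$$
E=\kappa\rho+\psi h+\tfrac12(U_0-Y)\ge\kappa\rho+\tfrac12U_0>0 . \tag{21}
$$

Next, (3), (20), and the bound on $s$ give $D\psi\ge\frac16(3c^2-1)\psi\ge0$. Consequently,

$$
\Pi\ge\kappa/3,\qquad \Delta-\Pi=D\psi+(1-c^2)(\kappa+2\psi)\ge0,
$$

which proves (A2). Condition (A3) holds because $\psi$ is bounded as $n\to0$ at fixed $\varphi$.

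For irreversibility, note that

$$
\frac{DK}{K}\ge\frac{3c^2-1}{6}+\frac{1-c^2}{2}=\frac13,\qquad -\frac13<\frac{\varphi K_\varphi}{K}<0 .
$$

Both inequalities in (15) are strict. Hence $\Gamma>0$ in every expanding flat FLRW solution.

Finally, we check that the theory has a regular geometrical representation. By (20) and a rescaling of $s$,

$$
Y_{\varphi\varphi}\le\tfrac23\lambda\varphi^{-7/3}\int_0^\infty\frac{s^{1/3}\,ds}{(1+\epsilon\varphi s^3)^{2/3}}=A_0\,\varphi^{-25/9},
$$

with a finite constant $A_0(\lambda,\epsilon)$. The inequality of arithmetic and geometric means gives

$$
U_0''=4\Lambda+A\left(\tfrac{1462}{81}\varphi^{25/9}+\tfrac{112}{81}\varphi^{-25/9}-4\right)>A\varphi^{-25/9}.
$$

We take $A\ge A_0$. Then $U_{\varphi\varphi}>0$ and $U_{TT}<0$ in all states, so both $f(R,T)$ and $V(\varphi,\psi)$ are single-valued. Moreover, $f_{RR}=1/U_{\varphi\varphi}>0$, and the Hessian determinant of $f$ is $-U_{TT}/U_{\varphi\varphi}\ne0$.

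### 5.2. The Initial State

Let $y=\dot\varphi$. Since $E>0$, the first equation in (13) has exactly one positive root $H$ for each real $y$. At fixed $\varphi$, the map $n\mapsto Q$ is a diffeomorphism of $(0,\infty)$. We may therefore use $(\varphi,y,Q)$ as coordinates on the phase space. By (6) and (12),

$$
\dot y=F-3Hy,\qquad\dot Q=-3Hn\omega\chi, \tag{22}
$$

where

$$
3F=\psi h-\kappa T-2Y+\varphi Y_\varphi+2U_0-\varphi U_0',\qquad|\varphi Y_\varphi|\le Y/3 . \tag{23}
$$

Consider the region $0<\varphi\le1$, $1\le y\le3$, $1\le Q\le3$. There $\kappa\int_0^n\omega\,dn'\le3$, so $n$ is bounded, and so is $n\omega\chi=nK+\kappa n\omega$. Furthermore,

$$
\psi h=nK\,\frac{h^{3/2}}{n^2}\le3\,\frac{h^{3/2}}{n^2},\qquad D\ln\frac{h^{3/2}}{n^2}=\frac{3c^2-1}{2}\ge0 . \tag{24}
$$

Thus $\psi h$ is bounded, although $\psi$ is not. It follows that $E+|F|\le C\varphi^{-7/9}$ and $H\le E/(3y)\le C\varphi^{-7/9}$. Using $\varphi$ as the time variable, we obtain

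$$
\left|\frac{dy}{d\varphi}\right|+\left|\frac{dQ}{d\varphi}\right|+\left|\frac{d\ln a}{d\varphi}\right|\le C\varphi^{-7/9}. \tag{25}
$$

Choose $\delta\le1$ so that the integral of the right side over $(0,\delta)$ is less than $1/2$. Take any data in the open set

$$
0<\varphi<\delta,\qquad|y-2|<\tfrac12,\qquad|Q-2|<\tfrac12 . \tag{26}
$$

By (25), the solution cannot leave the region toward the past before $\varphi$ reaches zero. This happens within a proper time $\delta$, and $a$ tends to a positive limit. Meanwhile, $nK\le3$ and (18) give

$$
n\omega\,s^{1/3}\le3\varphi^{1/3}/\lambda .
$$

The left side is a positive increasing function of $n$, so $n\to0$. All these solutions have an empty start.

### 5.3. The Late-Time Evolution

We use the standard Einstein-frame Hubble rate $B=\varphi^{-1/2}\left[H+y/(2\varphi)\right]$, which is positive for the positive root $H$. The null projection of (5) is $2\varphi\dot H+\dot y-Hy=-W$. Together with (13), it gives

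$$
3B^2=\frac{E}{\varphi^2}+\frac{3y^2}{4\varphi^3},\qquad \sqrt\varphi\,\dot B=-\frac{W}{2\varphi}-\frac{3y^2}{4\varphi^2}. \tag{27}
$$

Thus $B$ decreases. The function $U_0/\varphi^2$ diverges at both ends of $I$. By (21), $\varphi$ therefore stays in a compact subinterval toward the future, $n$ and $y$ stay bounded, and $H$ lies between two positive constants. The density cannot vanish in finite time, because $\dot n/n=\Gamma-3H>-3H$. Hence the solution exists for all future times.

By (4) and (22), $\dot Q\le-3HQ$. For bounded $n$, (4) also gives $n^{3/2}\le CQ$. Therefore $n$ decays exponentially, and so do $h\le Cn$, $T$, and $Y$.

Equation (27) shows that $y^2$ is integrable. Since $\dot y$ is bounded, $y\to0$. If $\varphi(t_j)\to\varphi_\infty$ along a sequence $t_j\to\infty$, integrating the first equation in (22) over $[t_j,t_j+1]$ shows that $2U_0-\varphi U_0'$ vanishes at $\varphi_\infty$. Its only zero is $\varphi=1$. Hence $\varphi\to1$ and $3H^2\to\Lambda$.

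If $T_0=0$, then $\psi$ also decays exponentially. Equations (2) and (10) give

$$
\kappa\Gamma\le\left[\chi+\tfrac12(1-c^2)\psi\right]\Gamma=-\dot\psi+\tfrac32(1-c^2)H\psi,
$$

so $\Gamma$ is integrable at late times.

In summary, *for every fluid with $1/3\le c^2\le1$, the theory (18)–(19) is admissible and irreversible, and has $f_{RR}>0$. All solutions with data in the open set (26) start empty, have strictly increasing entropy, and satisfy $H\to\sqrt{\Lambda/3}$. If $p>\rho/3$ at all densities, then $(\varphi,\psi)\to(1,0)$ and the entropy tends to a finite value.* Together with Section 4.2, this proves the main result.

## 6. Inhomogeneous Creation of Radiation

The construction above is homogeneous, and it does not bound the initial curvature. For radiation, $p=\rho/3$, both restrictions can be removed. Consider

$$
f(R,T)=R-2\Lambda+\alpha R^2+\frac{\lambda T}{1+2\alpha R},\qquad\alpha,\lambda,\Lambda>0 . \tag{28}
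$$

At $T=0$ we have $\varphi=1+2\alpha R$, $\psi=\lambda/\varphi$, $f_{RR}=2\alpha$, and $U=(\varphi-1)^2/(4\alpha)+2\Lambda$. Also $\Pi=\kappa/3$, $\Delta=\kappa+4\psi/3$, and $K\propto n^{1/3}/\varphi$. The theory is thus admissible and irreversible for radiation on $\varphi>0$.

By Section 4.2, an empty start must lie at $\varphi=0$. Isotropic solutions that are regular there are known in $f(R)$ and scalar–tensor gravity [13,14]. To remove the symmetry, we use a singular version of the Cauchy–Kovalevskaya method, in the spirit of Moncrief's construction of Cauchy horizons [15].

### 6.1. Regularized Equations

Take $\sigma$ constant, and use $W$ as the fluid variable:

$$
\rho=\frac{3\varphi W}{4(\kappa\varphi+\lambda)},\qquad\kappa p=\eta W,\qquad\eta=\frac{\kappa\varphi}{4(\kappa\varphi+\lambda)} . \tag{29}
$$

Define $\Sigma_{\mu\nu}=Wu_\mu u_\nu+(P+\frac12\varphi U'+F)g_{\mu\nu}$. Equations (5)–(7) become

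$$
\mathcal E_{\mu\nu}\equiv\varphi R_{\mu\nu}-\nabla_\mu\nabla_\nu\varphi-\Sigma_{\mu\nu}=0, \tag{30}
$$

$$
\Box\varphi=-F,\qquad\nabla^\mu(Wu_\mu u_\nu)+\nabla_\nu(\eta W)=0 . \tag{31}
$$

All coefficients are now analytic at $\varphi=0$. Let $\zeta=R-U'$. Using only (31), the contracted Bianchi identity, and $\Box\nabla_\nu\varphi=\nabla_\nu\Box\varphi+R_{\mu\nu}\nabla^\mu\varphi$, one finds

$$
\mathcal E^\mu{}_\mu=\varphi\zeta,\qquad\nabla^\mu\mathcal E_{\mu\nu}=\tfrac12\varphi\nabla_\nu\zeta . \tag{32}
$$

In particular, (30) and (31) imply $R=U'$, and hence (5), wherever $\varphi>0$.

Let $M$ be a closed analytic three-manifold. Prescribe on it any analytic Riemannian metric $\gamma_0$ and any positive analytic functions $y_0$ and $W_0$. We seek a solution with metric $-dt^2+\gamma_{ij}dx^idx^j$ such that, at $t=0$,

$$
\gamma=\gamma_0,\qquad\varphi=0,\qquad y\equiv\partial_t\varphi=y_0,\qquad W=W_0,\qquad W_0u^0u_i=\partial_iy_0 . \tag{33}
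$$

Here $u^0=(1+\gamma^{ij}u_iu_j)^{1/2}$. The last condition determines $u_i$ uniquely and analytically, and it states that $\mathcal E_{0i}=0$ initially.

### 6.2. Existence

Let $k_{ij}=\frac12\partial_t\gamma_{ij}$ and $k=\gamma^{ij}k_{ij}$, and let bars refer to $\gamma$. The spatial part of (30) and the wave equation read

$$
\partial_t(\varphi k_{ij})=\Sigma_{ij}+\bar\nabla_i\bar\nabla_j\varphi-\varphi\left(\bar R_{ij}+kk_{ij}-2k_{il}k^l{}_j\right),\qquad\partial_ty=\bar\nabla^2\varphi-ky+F . \tag{34}
$$

At $\varphi=0$ we have $\eta=0$, so the fluid equations in (31) have the principal part of dust. Near the data, they can therefore be solved for $\partial_tW$ and $\partial_tu_i$.

In a chart, with $\partial$ denoting spatial derivatives and $\xi=\varphi/t$, introduce the unknowns

$$
X=(\gamma,\partial\gamma,\varphi,\partial\varphi,\partial^2\varphi,y,\partial y,W,u_i),\qquad\Xi=(\xi,\ \xi k_{ij}).
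$$

We evolve the derivative entries of $X$ by the spatial derivatives of the equations for $\gamma$, $\varphi$, and $y$, and we evolve $\xi$ by $\partial_t(t\xi)=y$. The defining relations among the unknowns then have zero time derivative, so they are preserved. The system takes the form

$$
\partial_tX=\mathcal F(X,\Xi,\partial X,\partial\Xi),\qquad\partial_t(t\Xi)=J(X)+t\,\mathcal G(X,\Xi,\partial X),
$$

where $J=(y,\ \Sigma_{ij}+\bar\nabla_i\bar\nabla_j\varphi)$ contains no derivatives of $X$. All three functions are analytic near the initial values $X_0$ and $\Xi_0=J(X_0)$, because there $\xi=y_0>0$.

For $v=(X-X_0,\ \Xi-J(X))$, we obtain

$$
t\,\partial_tv+Nv=t\,\mathcal H(x,v,\partial v),\qquad v|_{t=0}=0, \tag{35}
$$

with the block matrix $N=\mathrm{diag}(0,1)$ and $\mathcal H=(\mathcal F,\ \mathcal G-J'\mathcal F)$. The coefficients of $v=\sum_{m\ge1}v_m(x)t^m$ are determined uniquely by

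$$
v_{m+1}=(m+1+N)^{-1}[\mathcal H]_m ,
$$

where $[\mathcal H]_m$ is the coefficient of $t^m$. This is the Cauchy–Kovalevskaya recursion for $\partial_tv=\mathcal H$, except that some divisors $m+1$ are replaced by $m+2$. The usual majorant for that problem therefore dominates our series as well, and the series converges. By uniqueness, the local solutions agree on overlaps. By compactness, they cover $|t|<t_0$ for some $t_0>0$.

It remains to verify the constraints. Put $b_i=\mathcal E_{0i}$. Since $\mathcal E_{ij}=0$, (32) gives $\mathcal E_{00}=-\varphi\zeta$ and

$$
\tfrac12\varphi\,\partial_t\zeta+(y+\varphi k)\zeta=-\bar\nabla^ib_i,\qquad\partial_tb_i+kb_i=-\tfrac12\varphi\,\partial_i\zeta . \tag{36}
$$

By (33), $b=O(t)$. Suppose that $b=O(t^m)$ with $m\ge1$. A leading term $\zeta_jt^j$ contributes $(1+j/2)\,y_0\zeta_jt^j$ to the first equation, so $\zeta=O(t^m)$. The second equation then gives $b=O(t^{m+2})$. By induction and analyticity, $b$ and $\zeta$ vanish, and all the field equations hold.

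### 6.3. Entropy and Temperature Evolution

For radiation, $n\propto\rho^{3/4}$ and the temperature obeys $\mathcal T\propto\rho^{1/4}$. The expansion $\theta$ is bounded near $t=0$. From (29) and (2), uniformly on $M$,

$$
\rho=\frac{3y_0W_0}{4\lambda}\,t+O(t^2),\qquad\Gamma=\frac{3u^0}{4t}+O(1). \tag{37}
$$

To leading order, $\mathcal S\propto t^{3/4}$ and $\mathcal T\propto t^{1/4}$ on each flow line.

If $y_0$ is constant, then $u_i=0$ initially, and the trace of (34) gives $\theta=k=[W_0+U(0)/2]/y_0>0$ at $t=0$. This inequality persists when the first two derivatives of $y_0$ are small.

We have shown that *every analytic triple $(\gamma_0,y_0,W_0)$ with $y_0,W_0>0$ determines a unique solution of the theory (28) that satisfies (33) and is analytic up to $t=0$ in Gaussian coordinates. Its curvature is bounded near $t=0$, its density, temperature, and entropy vanish there, and $\Gamma>0$ everywhere for small $t>0$. If $y_0$ is sufficiently close to a constant in $C^2$, every flow line is also initially expanding.*

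## 7. Conclusions

In this work, we have turned the possibility raised in [6] into an exact criterion. The second law in expanding flat universes is equivalent to the two inequalities (15). Together with stability, they allow an empty start precisely for fluids with $c^2\ge1/3$ at all densities. Such a start needs a non-separable coupling, and it always occurs at $f_R\to0$ and $f_T\to\infty$.

Radiation lies exactly at the threshold, and it can be created on any closed analytic three-geometry with bounded curvature. In that case $T_{\mu\nu}$ vanishes initially, but the coupling term $\psi h$ has the finite limit $W_0$. This term is the reservoir from which the radiation is drawn.

The results have three limitations. First, they concern the field equations of [3–6], for the class of theories specified in Section 3.1. Varying an off-shell fluid action gives different equations [16], which we have not treated.

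Second, admissibility refers to the fluid being created. Stable dust requires $\psi\le0$ for $T<0$, so no theory with $\psi$ continuous at $T=0$ can both support stable dust and create radiation from an empty state. There is no such conflict for fluids with $T>0$, since (18) with $T_0=0$ extends continuously by $\psi=0$ to $T\le0$.

Third, the inhomogeneous solutions are local in time, and their initial extrinsic curvature is fixed by the other data, much as for isotropic singularities in general relativity [17]. Freely chosen shear generally diverges at $f_R=0$ [18], so we do not claim that these regular starts are generic. Their late-time behavior remains open.
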